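\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boE}{\mathcal{E}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boM}{\mathcal{M}}
\newcommand{\boR}{\mathcal{R}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\boT}{\mathcal{T}}
\newcommand{\boY}{\mathcal{Y}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Id}{{\rm Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\newtheorem{claim}{Claim}
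\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of the black soliton to the Gross-Pitaevskii equation under non-decaying perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a stability estimate, valid for all times, for the black and dark solitons of the one-dimensional Gross-Pitaevskii equation. The perturbation has to be small in $H^1$ on each unit interval, but it need not decay at infinity. The estimate contains orbital stability in the energy space, and it gives Lipschitz stability in time average for perturbations of infinite energy. The time average cannot be removed as soon as square integrability of the perturbation is replaced by an $L^p$ condition with $p>2$.
\end{abstract}

\section{Introduction}

This paper deals with the one-dimensional Gross-Pitaevskii equation
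\begin{equation}\tag{GP}\label{GP}
i\Psi_t+\Psi_{xx}=2(|\Psi|^2-1)\Psi \quad {\rm on}\ \R\times\R,
\end{equation}
whose energy density is $e(\Psi)=|\Psi_x|^2+(|\Psi|^2-1)^2$. For $|c|<1$ it has the travelling wave $\vv_c(x-2ct)$, where
$$\vv_c(x)=\sqrt{1-c^2}\,\tanh\big(\sqrt{1-c^2}\,x\big)+ic.$$
The stationary solution $\vv_0=\tanh$ is the black soliton. B\'ethuel, Gravejat, Saut and Smets \cite{BGSS}, who write the equation for $\Psi(x/\sqrt2,t/2)$, proved that $\vv_0$ is orbitally stable among finite energy solutions for the distances
$$d_A(u,v)=\|u-v\|_{L^\infty(-A,A)}+\|u'-v'\|_{L^2(\R)}+\||u|-|v|\|_{L^2(\R)}.$$

Much has been added to this theorem. Other proofs were given, in stronger topologies, by G\'erard and Zhang \cite{GZ} and by Gallay and Pelinovsky \cite{GaPe}. Asymptotic stability in the energy space is due to B\'ethuel, Gravejat and Smets \cite{BGS} for $c\ne0$, and to Gravejat and Smets \cite{GS} for $c=0$. For $c\neq0$, Holmer and Malik \cite{HM} recently showed that the local energy of the perturbation is integrable in time. For localized perturbations, precise asymptotics were obtained by Cuccagna and Jenkins \cite{CJ} and by Holmer and Zhang \cite{HZ}.

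In all these works the perturbation has finite energy. This excludes a periodic ripple or a background noise, however weak. Our goal is to remove this restriction. There is a real obstruction: waves of very small amplitude carry a large energy if they fill a long interval, and they may focus on the soliton. We will show that such events do occur, but only during a small proportion of the time.

We first need a flow. Let $\boY$ be the set of maps $v\in H^1_\loc(\R)$ such that $\sup_{B\ge1}B^{-1}\int_{-B}^Be(v)$ is finite. Global solutions without decay were recently constructed in modulation spaces by Kotani, Wang, Xu and Zhang \cite{KWXZ} and by Klaus \cite{Klaus}. These spaces do not contain all the data that we consider, so we prove the following auxiliary result.

\begin{theorem}\label{cauchy}
Let $\Psi_0\in\boY$. There exists a unique distributional solution $\Psi\in\boC^0(\R,L^3_\loc(\R))$ to \eqref{GP} with initial datum $\Psi_0$ such that, for any $T>0$,
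\begin{equation}\label{growth}
\int_{-T}^T\int_{-B}^B|\Psi|^2=o(B^2),\quad {\rm as}\ B\to+\infty.
\end{equation}
\end{theorem}

For finite energy data, this is the usual solution \cite{Zh,Ge}. Given $|c|<1$, we measure the perturbation by the function
$$\dd(x)=\inf_{\theta\in\R}\|\Psi_0-e^{i\theta}\vv_c\|_{H^1(x-1,x+1)}.$$
The phase $\theta$ may depend on $x$, so that $\dd$ belongs to $L^2(\R)$ for perturbations in the energy space. We will only ask that $\dd$ be small in $L^\infty(\R)$. Given $\frac12<s<1$, the energy of the perturbation which can reach the soliton before time $T\ge0$ is measured by
$$\boE(T)=\int_\R\dd(x)^2\Big(1+\frac{|x|}{1+T}\Big)^{s-2}dx.$$
Our main theorem reads as follows.

\begin{theorem}\label{main}
Let $|c|<1$ and $\frac12<s<1$. There exists $\delta_0>0$ with the following property. If $\Psi_0\in H^1_\loc(\R)$ and $\|\dd\|_{L^\infty}\le\delta_0$, then there exist $c_*\in(-1,1)$ and Lipschitz functions $a,\theta:[0,+\infty)\to\R$, with $a(0)=0$, such that the remainder
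$$\rr(x,t)=e^{-i\theta(t)}\Psi(x+a(t),t)-\vv_{c_*}(x)$$
satisfies, for any $A>0$ and any $T\ge0$,
\begin{equation}\label{estimate}
|c_*-c|^2+\|\rr(T)\|^2_{H^{s-\frac12}(-A,A)}+\int_0^T\Big(\|\rr(t)\|^2_{H^s(-A,A)}+|a'(t)-2c_*|^2+\theta'(t)^2\Big)dt\le K\boE(T).
\end{equation}
The constant $K$ depends only on $c$, $s$ and $A$.
\end{theorem}

Negative times are obtained by time reversal. Estimating $\boE(T)$ in various ways, we are led to

\begin{cor}\label{coro}
In the setting of Theorem \ref{main}, the following statements hold.

(i) For any $T\ge1$,
$$\frac1T\int_0^T\big\|e^{-i\theta(t)}\Psi(\cdot+a(t),t)-\vv_c\big\|^2_{L^\infty(-A,A)}\,dt\le K\|\dd\|_{L^\infty}^2.$$

(ii) If $\dd(x)\to0$ as $|x|\to+\infty$, at any rate, then $\frac1T\int_0^T\|\rr(t)\|^2_{L^\infty(-A,A)}dt\to0$ as $T\to+\infty$.

(iii) For $2\le p\le+\infty$ and $t\ge0$,
\begin{align*}
\|\rr(t)\|_{L^2(-A,A)}&\le K\|\dd\|_{L^p}(1+t)^{\frac12-\frac1p},\\
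|a(t)-2c_*t|+|\theta(t)-\theta(0)|&\le K\|\dd\|_{L^p}(1+t)^{1-\frac1p}.
\end{align*}
Moreover, the orbital stability of $\vv_0$ for the distances $d_A$ is a consequence of (iii) for $p=2$.
\end{cor}

\begin{remark}
The solutions $e^{i(\delta x-\delta^2t)}\vv_0(x-2\delta t)$ and $(1+\delta)e^{-2i(2\delta+\delta^2)t}\vv_0((1+\delta)x)$ satisfy $\|\dd\|_{L^\infty}=O(\delta)$. Their local distance to the solitons is of order $\delta$ at all times, the first one drifts at speed $2\delta$, and the phase of the second one rotates at a speed of order $\delta$. Hence (i) and the bound on $a$ and $\theta$ for $p=+\infty$ are of optimal order. The bound on $\theta$ also addresses the question raised in \cite[Remark 1]{BGSS}, in a quantitative form.
\end{remark}

In view of (iii), stability holds at each time when $p=2$. This exponent is the exact threshold.

\begin{theorem}\label{instable}
Let $c=0$. There exist smooth finite energy solutions $\Psi_n$ and times $t_n$ such that the functions $\dd_n$ associated with $\Psi_n(\cdot,0)$ tend to $0$ in $L^p(\R)$ for every $2<p\le+\infty$, whereas, for any $A>0$,
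$$\inf_n\ \inf_{a,\theta\in\R,\ |c'|\le1/2}\big\|\Psi_n(\cdot+a,t_n)-e^{i\theta}\vv_{c'}\big\|_{L^2(-A,A)}>0.$$
\end{theorem}

Theorem \ref{instable} is deduced by time reversal from the decay result of the preprint \cite{HZ}. The other proofs do not rely on that result.

\begin{remark}
We do not know whether it is enough for the perturbation to be small in spatial average, that is whether $\|\dd\|_{L^\infty}^2$ may be replaced in (i) by $\sup_{B\ge1}B^{-1}\int_{-B}^B(\dd^2+\dd^4)$, without assuming that $\dd$ is uniformly small. Such data may contain other solitons of the same speed, and the spectral gap used in Section \ref{sect:4} is then lost.
\end{remark}

Theorem \ref{instable} shows that the solution does not stay in a small neighbourhood of the solitons. The proof of Theorem \ref{main} therefore requires identities which are coercive at every amplitude. They come from the Lax pair of Zakharov and Shabat \cite{ZS}. For a solution $q$ to \eqref{GP}, it reads
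\begin{equation}\label{lax}
u_x=\boA u,\quad u_t=\boB u,\qquad
\boA=\begin{pmatrix}-i\lambda&q\\ \bar q&i\lambda\end{pmatrix},\quad
\boB=\begin{pmatrix}-i(2\lambda^2+|q|^2-1)&2\lambda q+iq_x\\ 2\lambda\bar q-i\bar q_x&i(2\lambda^2+|q|^2-1)\end{pmatrix}.
\end{equation}
The first equation is the eigenvalue problem for the self-adjoint operator $\boL(q)=\big(\begin{smallmatrix}i\partial_x&-iq\\ i\bar q&-i\partial_x\end{smallmatrix}\big)$. We call a solution \emph{regular} if it is smooth and bounded, together with all its derivatives, on every strip $\R\times[-T,T]$.

Consider a regular solution $\Psi$, a number $\lambda\in(-1,1)$, and a solution $u=(w,\bar w)$ to \eqref{lax} for $q=\Psi$ such that $\int_\R|w|^2=1$. Write $w=|w|e^{i\alpha/2}$, and set
\begin{equation}\label{coord}
\nu=\sqrt{1-\lambda^2},\quad H=\int_{-\infty}^x|w|^2,\quad y=\frac12\log\frac H{1-H},\quad\gamma=y_x,\quad g=\gamma-\nu,\quad J=\frac{\alpha_x}2.
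\end{equation}
The functions $g$ and $J$ vanish when $\Psi$ is the soliton $\vv_{-\lambda}$. The central point is that, in the coordinate $y$, there is a conservation law whose flux is exactly quadratic and, up to a derivative, positive.

\begin{prop}\label{virial}
In the variables $(y,t)$, the quantity $P=\gamma^{-2}g\,(J-\lambda g/\nu)$ satisfies
$$\partial_tP+\partial_y\Big(g^2+J^2+\frac34g_y^2-\frac14(g^2)_{yy}\Big)=0.$$
\end{prop}

This gives a virial estimate in a frame attached to the soliton. To cut it off at distance $T$, we need to bound the energy which comes from infinity. We do so with a family of non-negative conserved densities, one for each dyadic frequency.

Several tools are borrowed from earlier work. The use of the phase $\alpha$, the removal of the soliton and the transport of $H$ appear in \cite{HZ}; the removal itself is the classical double commutation method \cite{Te}. Our densities are local, pointwise non-negative versions of the conserved energies of Koch and Liao \cite{KL1,KL2}. Deriving local smoothing from microscopic conservation laws is an idea of Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV}, and the use of virial estimates for the stability of solitons goes back to Martel and Merle \cite{MM}. The uniqueness proof follows the pattern of Bennewitz's proof of the Borg-Marchenko theorem \cite{Be}.

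Section \ref{sect:2} contains the properties of the Lax pair, including uniqueness and Proposition \ref{virial}. The conservation laws and the existence of solutions are established in Section \ref{sect:3}. Theorem \ref{main} is proved in Section \ref{sect:4}, and Corollary \ref{coro} and Theorem \ref{instable} in Section \ref{sect:5}.

\section{Properties of the Lax pair}\label{sect:2}

The matrix $\boA_t-\boB_x+[\boA,\boB]$ is off-diagonal, and its entries are $q_t-iq_{xx}+2i(|q|^2-1)q$ and its conjugate. Moreover, \eqref{lax} is invariant under $(\lambda,u_1,u_2)\mapsto(\bar\lambda,\bar u_2,\bar u_1)$.

\subsection{Weyl solutions and uniqueness}

In this subsection, $q\in\boC^0(\R,L^3_\loc)$ is a solution to \eqref{GP} which satisfies \eqref{growth}.

\begin{lemma}\label{fond}
There exists a unique continuous matrix solution $\boT(x,t,\lambda)$ to \eqref{lax} with $\boT(0,0,\lambda)=\Id$. It belongs to $\boC^0(\R,H^1_\loc)\cap\boC^1(\R,H^{-1}_\loc)$, has determinant one, and is an entire function of $\lambda$ of finite order.
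\end{lemma}

\begin{proof}
Let $|t|\le T$ and $|\lambda|\le B$, with $B\ge1$. If $\ell$ is a small multiple of $B^{-2}$, then $\int_{-\ell}^\ell|\boA|\,dx\le\frac1{10}$. Let $\zeta\geq0$ be a bump function of integral one at scale $\ell$, supported in $(-\ell,\ell)$. There is a unique solution $Y$ to $Y_x=\boA Y$ such that $\int\zeta Y\,dx=\Id$. The matrix $\Omega(t)=\int\zeta\boB Y\,dx$, in which $q_x$ is integrated by parts, is continuous in $t$, holomorphic in $\lambda$, and bounded by a power of $B$.

Let us mollify $q$ in $x$. For the corresponding matrices,
$$\partial_x\big(Y^{-1}(Y_t-\boB Y)\big)=Y^{-1}\big(\boA_t-\boB_x+[\boA,\boB]\big)Y,$$
and the right-hand side tends to $0$ in $\boC^0([-T,T],L^1_\loc)$ as the mollification is removed. Since $\int\zeta Y_t\,dx=0$, we obtain $Y_t=\boB Y-Y\Omega$ in the limit. The solutions to \eqref{lax} are therefore the matrices $YC(t)$ with $C'=\Omega C$. This gives existence, uniqueness and the bound on the order. The determinant is constant because $\boA$ and $\boB$ are traceless. Here and below, the chain rule in $\boC^0(\R,H^1_\loc)\cap\boC^1(\R,H^{-1}_\loc)$ is justified by mollification.
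\end{proof}

Let $\kappa=\Im\lambda>0$. At a fixed time, a non-zero solution to $u_x=\boA u$ satisfies $(|u_1|^2-|u_2|^2)_x=2\kappa|u|^2$. Hence, either $|u_2|<|u_1|$ everywhere and $u$ is square integrable near $-\infty$, or $|u|$ grows at least like $e^{\kappa|x|}$ at $-\infty$. The solutions of the first kind are the Weyl solutions at $-\infty$. It is classical that they exist and are unique up to a factor. The same holds at $+\infty$, with $u_1$ and $u_2$ exchanged.

\begin{lemma}\label{weyl}
A solution to \eqref{lax} which is a Weyl solution at time $0$ is a Weyl solution at all times.
\end{lemma}

\begin{proof}
The function $F=\bar u_1u_2/(1+|u|^2)$ satisfies $|F|\le1$ and $|F_x|\lesssim|\lambda|+|q|$, and
$$\partial_t\log(1+|u|^2)=-4\Im(q_xF)+O(1+|\lambda|^2+|q|^2).$$
Test this identity against $\zeta(x/B)$, where $\zeta\ge0$ is a bump function supported in $(-2,-1)$, and integrate by parts. By \eqref{growth}, $\int\zeta(x/B)\log(1+|u(x,t)|^2)dx=o(B^2)$ for any $t$. This rules out exponential growth.
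\end{proof}

For the Weyl solution at $-\infty$, the function $\xi=u_2/u_1$ satisfies $|\xi|<1$ and
\begin{equation}\label{riccati}
\xi_x=\bar q+2i\lambda\xi-q\xi^2,\qquad \xi_t=2\lambda\bar q-i\bar q_x+2i(2\lambda^2+|q|^2-1)\xi-(2\lambda q+iq_x)\xi^2.
\end{equation}
Set $\Xi=\lambda x+(2\lambda^2-1)t$ and $\Phi=\log u_1+i\Xi$, normalized by $\Phi(0,0)=0$. Then
\begin{equation}\label{Phi}
\Phi_x=q\xi,\qquad\Phi_t=-i|q|^2+(2\lambda q+iq_x)\xi=i(q\xi)_x-2iq(\bar q+2i\lambda\xi)+iq^2\xi^2.
\end{equation}

\begin{proof}[Proof of uniqueness in Theorem \ref{cauchy}]
Let $\lambda\to\infty$ along a ray in the open upper half-plane. By \eqref{riccati}, $|\xi|_x\le|q|-2\kappa|\xi|$. Since $|\xi|<1$, it follows that $\xi\to0$ locally uniformly and that $\lambda\xi$ is bounded in $L^2_\loc$, locally uniformly in time. Hence $\bar q+2i\lambda\xi=\xi_x+q\xi^2$ is bounded and tends weakly to $0$ in $L^2_\loc$ at each time. By \eqref{Phi} and dominated convergence, $\Phi(x,t)\to0$ for any $(x,t)$. The same argument applies at $+\infty$. The matrix $\mathcal U$ whose columns are the two normalized Weyl solutions therefore satisfies
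$$\mathcal U(x,t)=(\Id+o(1))\,{\rm diag}(e^{-i\Xi},e^{i\Xi}).$$
Let $\tilde q$ be a second solution with the same datum. Then $\tilde{\mathcal U}(0,0)=\mathcal U(0,0)$, so that $\tilde\boT\boT^{-1}=\tilde{\mathcal U}\mathcal U^{-1}$ tends to $\Id$ along the ray. By symmetry, this holds along every non-real ray. The function $\tilde\boT\boT^{-1}$ is entire of finite order, so it is equal to $\Id$ by the Phragm\'en-Lindel\"of and Liouville theorems. Thus $\tilde\boA=\boA$, that is $\tilde q=q$.
\end{proof}

\subsection{Real spectral parameters}

Let $\lambda\in(-1,1)$ and $u=(w,\bar w)$, with $w=|w|e^{i\alpha/2}\ne0$. The first equation in \eqref{lax} is equivalent to
\begin{equation}\label{polar}
q=e^{i\alpha}\big(R+i(\lambda+J)\big),\qquad R=(\log|w|)_x,\qquad J=\alpha_x/2.
\end{equation}
Given \eqref{polar}, the second one is equivalent to
\begin{equation}\label{polart}
(|w|^2)_t+\big(2(J-\lambda)|w|^2\big)_x=0,\qquad\tfrac12\alpha_t=R_x-(|q|^2-1)-2J^2.
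\end{equation}
The last equation involves $R$ only through $U=R^2-R_x$.

\begin{lemma}\label{darboux}
Let $\Psi$ and $w$ be as in \eqref{coord}, and set
\begin{equation}\label{defq}
q=\Psi+me^{i\alpha},\qquad m=\frac{|w|^2}{1-H}=\gamma(1+\tanh y).
\end{equation}
Then $q$ is a regular solution to \eqref{GP}, and $w/(1-H)$ solves its Lax system, with the same functions $\alpha$ and $J$. Denoting by $R$ the function associated with $q$ by \eqref{polar}, we have
\begin{equation}\label{Rm}
R=\gamma+\tfrac12\gamma_y,\qquad m_x=2Rm-m^2,\qquad y_t+2(J-\lambda)y_x=0.
\end{equation}
The functions $\gamma$ and $\gamma_y$ are bounded on strips.
\end{lemma}

\begin{proof}
By \eqref{polart}, $H_t+2(J-\lambda)H_x=0$, and any function of $H$ satisfies the same equation. Since $|w|^2/(1-H)^2=(e^{2y})_x=2\gamma e^{2y}$, the function $w/(1-H)$ satisfies the first equation in \eqref{polart}, and the logarithmic derivative of its modulus is $R=\gamma+\frac12\gamma_y=R_\Psi+m$, where $R_\Psi=(\log|w|)_x$. Differentiating $m$ gives $m_x=2R_\Psi m+m^2$, which means that $R^2-R_x=R_\Psi^2-(R_\Psi)_x$. The second equation in \eqref{polart} is thus preserved as well. Hence $w/(1-H)$ solves both equations in \eqref{lax} for $q$, and their compatibility is \eqref{GP}.

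Since $|R_\Psi|\le\|\Psi\|_{L^\infty}$, both $|w|^2/H$ and $|w|^2/(1-H)$ are at most $2\|\Psi\|_{L^\infty}$. So $m$, $\gamma$ and $\gamma_y=2(R-\gamma)$ are bounded. The derivatives of $q$ are then bounded in view of the equations for $m$ and $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{virial}]
We work in the variables $(y,t)$ and set $\tau=1/\gamma=x_y$. By \eqref{Rm} and \eqref{polart},
\begin{equation}\label{lagr}
x_t=2(J-\lambda),\qquad\tfrac12\alpha_t=\nu^2-U-J^2-4\lambda J,\qquad U=\gamma^2+\tfrac14\gamma_y^2-\tfrac12\gamma\gamma_{yy}.
\end{equation}
Since $\alpha_y=2\tau J$, we have $(\tau J)_t=-U_y-2JJ_y-4\lambda J_y$. The function $k=1-\nu\tau=\tau g$ satisfies $k_t=-2\nu J_y$, and $P=k\tau J-\lambda k^2/\nu$. Therefore,
$$P_t=-2JJ_y(\nu\tau+k)-kU_y=-2JJ_y-2gg_y+\tfrac12gg_{yyy},$$
where we used $U_y=\gamma(2g_y-\frac12g_{yyy})$. Finally, $\frac12gg_{yyy}=\partial_y\big(\frac14(g^2)_{yy}-\frac34g_y^2\big)$.
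\end{proof}

\section{Conservation laws for \eqref{GP}}\label{sect:3}

In this section, $q$ is a regular solution and $N$ runs over the powers of $4$. All the constants are independent of $q$ and $N$. The notation $f=O(F)+\partial_xO(G)$ means that $f=f_1+\partial_xf_2$, with $|f_1|\lesssim F$ and $|f_2|\lesssim G$.

\subsection{Regularized energies}

For $N\ge4$, set $\epsilon=1/N$, $\kappa=(1-\epsilon^2)/(2\epsilon)$ and $Q=Q_N=N\bar\xi$, where $\xi$ is taken at $\lambda=i\kappa$. The function $Q_N$ acts as a nonlinear mollification of $q$ at scale $1/N$, and $|Q_N|\le N$. We define $v=v_N$ and real functions $\eta$, $\sigma$, $\mu$ by
$$v=q-Q,\qquad\eta=|Q|^2-1,\qquad v\bar Q=\sigma+i\mu.$$
Equations \eqref{riccati} and \eqref{Phi} become
\begin{gather}
\epsilon Q_x=v-\epsilon^2Q(\eta+\bar vQ),\label{Qx}\\
\epsilon Q_t=i\big(v_x+\epsilon^2(Q_x+\bar q_xQ^2)\big)-2i\epsilon(|q|^2-1)Q,\label{Qt}\\
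(q\bar Q)_t=i\,\partial_x\big((2\kappa q+q_x)\bar Q-N(|q|^2-1)\big).\label{qQ}
\end{gather}
Multiplying \eqref{Qx} by $\bar Q$, we get
\begin{equation}\label{etax}
\tfrac\epsilon2\eta_x=\sigma-\epsilon^2(1+\eta)(\eta+\sigma),\qquad\epsilon\Im(\bar QQ_x)=(1+\epsilon^2+\epsilon^2\eta)\mu.
\end{equation}
Our densities are
\begin{equation}\label{rho}
\rho_N=|v|^2+\epsilon^2\eta(\eta+\sigma)=|q|^2-1-(1+\epsilon^2)\big(\Re(q\bar Q)-1\big)-\tfrac\epsilon2\eta_x,
\end{equation}
the second equality following from \eqref{etax}. Since $\epsilon|\sigma|\le|v|$, the density $\rho_N$ lies between $\frac12$ and $\frac32$ times $|v|^2+\epsilon^2\eta^2$. Setting $X_N=N\sqrt{\rho_N}$ and using \eqref{Qx}, we obtain
\begin{equation}\label{X}
N|v|+|\eta|+|\sigma|+|\mu|+|Q_x|+\epsilon|\eta_x|\lesssim X_N.
\end{equation}

When a solution $(w,\bar w)$ to \eqref{lax} is given for some $\lambda\in(-1,1)$, we add the level $N=1$. With the notation \eqref{polar} and $\nu=\sqrt{1-\lambda^2}$, we set
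$$Q_1=e^{i\alpha}(\nu+i\lambda),\qquad v_1=q-Q_1,\qquad\rho_1=X_1^2=|v_1|^2=(R-\nu)^2+J^2.$$
Notice that $|Q_1|=1$ and $\partial_xQ_1=2iJQ_1$.

\begin{lemma}\label{flux}
We have $\partial_t\rho_N+\partial_xj_N=0$, where
\begin{equation}\label{jN}
j_N-j_{4N}=O\Big(\frac{X_N^2+X_{4N}^2}N\Big)+\partial_xO\Big(\frac{X_N^2+X_{4N}^2}{N^2}\Big).
\end{equation}
Moreover, for $N\ge4$,
\begin{equation}\label{Xe}
X_N(x)^2\lesssim e(q)(x)+N\int_{-\infty}^xe^{-N(x-x')/2}e(q)(x')\,dx'.
\end{equation}
\end{lemma}

\begin{proof}
Let $N\ge4$ and $Z_0=\Im(\bar Qq_x)$. The flux of $|q|^2$ is $2\Im(\bar qq_x)$, and by \eqref{qQ} the flux of $\Re(q\bar Q)$ is $2\kappa\mu+Z_0$. By \eqref{Qt} and \eqref{etax},
$$\tfrac\epsilon2\eta_t=\big(\epsilon^2(1+\eta)-1\big)Z_0+2\kappa(1+\epsilon^2+\epsilon^2\eta)\mu.$$
In view of \eqref{rho}, the flux of $\rho_N$ is
$$j_N=2\Im(\bar vq_x)+\epsilon^2\eta(2\kappa\mu+Z_0).$$
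We insert $q_x=v_x+Q_x$ and $\Im(\bar Qv_x)=\mu_x-\Im(\bar Q_xv)$. Using \eqref{X} and $\epsilon^2|\eta|\le1$, we find
$$j_N=2\Im(\bar v_N\partial_xv_N)+O(X_N^2/N)+\partial_xO(X_N^2/N^2).$$
This is also true for $N=1$. Indeed, $\rho_1=|q|^2+1-2\nu R-2\lambda(\lambda+J)$, so that its flux is $2\Im(\bar qq_x)+2\nu(\log|w|)_t+\lambda\alpha_t$. By \eqref{lax}, this equals $j_1=2\Im(\bar v_1q_x)-2\lambda\rho_1$, up to a constant. Estimate \eqref{jN} now follows from the identity
$$\Im(\bar v_N\partial_xv_N)-\Im(\bar v_{4N}\partial_xv_{4N})=\Im\big((\bar v_N+\bar v_{4N})d_x\big)+\partial_x\Im(\bar dv_{4N}),$$
where $d=v_N-v_{4N}=Q_{4N}-Q_N$.

For \eqref{Xe}, set $n=|q|^2-1$ and write \eqref{Qx} as $v_x=q_x-Nv+\epsilon Q(n-\bar qv)$. If $|q|>N/2$, then $|q|>2$ and $|v|\le3|q|$, so that $|q||v|\le4n$. In any case, $|q||v|\le\frac N2|v|+4|n|$. Therefore
$$|v|_x\le-\tfrac N2|v|+|q_x|+5|n|,\qquad|\eta|\le|n|+(|q|+N)|v|\le5|n|+\tfrac32N|v|.$$
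It remains to integrate the first inequality from $-\infty$, the function $v$ being bounded.
\end{proof}

Given $1<\beta<2$ and $L\ge1$, we set
$$\chi_N(x)=\Big(N^2+\frac{x^2}{L^2}\Big)^{-\beta/2},\qquad\boM(t)=\sum_N\int_\R\chi_NX_N^2\,dx.$$
The sum starts at $N=1$ if $w$ is given, and at $N=4$ otherwise, in which case $X_1$ is omitted below. The weight $\chi_N$ lives at the distance $NL$ travelled by waves of frequency $N$ during a time $L$.

\begin{prop}\label{cone}
For $|t|\le L$ and $1<\beta'<\beta$,
$$\boM(t)\lesssim\boM(0)\lesssim\int_\R\Big(1+\frac{|x|}L\Big)^{-\beta'}\big(e(q)+X_1^2\big)(x,0)\,dx.$$
\end{prop}

\begin{proof}
By \eqref{Xe}, the functions $X_N$ are uniformly bounded on strips, so that all the sums below converge. Set $W_N=N^2\chi_N$ and $\tilde\boM=\sum_N\int W_N(\rho_N-\rho_{4N})$. Since $W_{4N}\ge4^{2-\beta}W_N$ and $\rho_N\ge0$, a summation by parts shows that $\tilde\boM$ is comparable to $\boM$. Since $|W_N'|\lesssim W_N/(NL)$ and $|W_N''|\lesssim W_N/(NL)^2$, estimate \eqref{jN} gives $|\tilde\boM'|\lesssim\boM/L$. The first inequality follows from Gronwall's lemma. The second one follows from \eqref{Xe}, since $|\chi_N'|\le\chi_N$ and $\sum_N\chi_N\lesssim(1+|x|/L)^{-\beta'}$.
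\end{proof}

To pass to Sobolev norms, we use the real interpolation inequality
\begin{equation}\label{interp}
\|f\|^2_{H^r(I)}\lesssim\|f\|^2_{L^2(I)}+\sum_{N\ge N_0}N^{2r}\Big(\|f-f_N\|^2_{L^2(I)}+N^{-2}\|f_N'\|^2_{L^2(I)}\Big).
\end{equation}
It holds on a bounded interval $I$, for $0<r<1$, any fixed $N_0$, and arbitrary functions $f_N\in H^1(I)$.

\begin{proof}[Proof of existence in Theorem \ref{cauchy}]
Smooth finite energy data with derivative in $H^k$ for all $k$ generate regular solutions, and $\Psi(t)-\Psi(0)\in H^k$ for all $k$ (see \cite{Zh,Ge}). The map $\Psi_0$ is the limit in $L^2_\loc$ of such data, bounded in $\boY$: choose points $x_n^\pm\to\pm\infty$ near which the local energy of $\Psi_0$ is bounded, connect $\Psi_0$ to the constant $1$ there, and mollify.

Let $\Psi_n$ be the solutions to any such sequence of data. We apply Proposition \ref{cone} with $\beta=\frac32$, and \eqref{interp} with $f_N=Q_N$. On bounded time intervals, $\Psi_n$ is bounded in $H^{1/4}_\loc$, and $\int_{-B}^B|\Psi_n|^2\lesssim B^{3/2}$ for $B\ge1$, because $|q|^2\lesssim1+\rho_4$. By \eqref{GP}, $\partial_t\Psi_n$ is bounded in $H^{-2}_\loc$. Hence a subsequence converges in $\boC^0([-T,T],L^3_\loc)$, for every $T$, to a solution which satisfies \eqref{growth}. By uniqueness, the whole sequence converges.
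\end{proof}

\subsection{Regularized momenta and local smoothing}

We now assume that $w$ is given. For $N\ge4$, we set $\omega=(1+\epsilon^2)/(2\epsilon)$ and
$$h=\bar Q_1Q_N-1,\qquad p_N=\omega\mu-J-\tfrac12\partial_x\Im h,\qquad\boR_N=X_1^2+X_1X_N+X_N^2/N.$$
We also set $p_1=F_1=0$ and $S_N=X_1^2+X_N^2+X_{4N}^2$.

\begin{lemma}\label{moment}
For $N\ge4$, we have $\partial_tp_N+\partial_xF_N=0$, with
$$p_N=O(\boR_N),\qquad F_N=G_N+O(\boR_N)+\partial_xO(\boR_N),\qquad\tfrac14X_N^2\le G_N\lesssim X_N^2.$$
Moreover, $p_{4N}-p_N=O(S_N/N)+\partial_xO(S_N/N)$ for any $N\ge1$.
\end{lemma}

\begin{proof}
We begin with the bounds
\begin{equation}\label{h}
|h|\lesssim X_1+X_N/N,\qquad X_1|Q|+X_1|h|+|h_x|\lesssim X_1+X_N.
\end{equation}
The first one holds since $|h|=|v_1-v_N|$. If $|Q|\ge2$, then $X_1|Q|\le N|v|+2|Q|^2\lesssim X_N$, and the second one follows.

By \eqref{etax}, $\omega\mu=\frac12\Im(\bar QQ_x)+O(X_N^2/N)$, whereas $J=\frac12\Im(\bar Q_1\partial_xQ_1)$. For any maps $V$ and $W$,
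$$\Im(\bar WW_x)-\Im(\bar VV_x)=\partial_x\Im(\bar VW)+\Im\big((\bar W-\bar V)(V+W)_x\big).$$
The choice $(V,W)=(Q_1,Q_N)$ gives $p_N=O(\boR_N)$. The choice $(V,W)=(Q_N,Q_{4N})$ gives
$$p_{4N}-p_N=O(S_N/N)+\tfrac12\partial_x\Im\big((\bar Q_N-\bar Q_1)(Q_{4N}-Q_N)\big),$$
which is the last statement.

We turn to the flux. By \eqref{qQ}, the flux of $\omega\mu$ is
$$\Gamma=\omega N\big(|q|^2-1-(1-\epsilon^2)(\eta+\sigma)-\epsilon\Re(q_x\bar Q)\big).$$
We have $\Re(q_x\bar Q)=\sigma_x+\frac12\eta_x-\Re(\bar vQ_x)$ and, by \eqref{Qx}, $\epsilon\Re(\bar vQ_x)=|v|^2-\epsilon^2(\eta\sigma+\sigma^2-\mu^2)$. Together with \eqref{rho}, this yields
$$\Gamma=G_N+|q|^2-1-\omega\sigma_x-\tfrac\epsilon2\eta_x,\qquad G_N=\frac{N^2+1}2\big(2|v|^2+\epsilon^2(\eta^2-\sigma^2+\mu^2)\big)-\rho_N.$$
The bounds on $G_N$ follow from $\epsilon^2\sigma^2\le|v|^2$ and $|v|^2+\epsilon^2\eta^2\ge\frac23\rho_N$. The flux of $p_N$ is
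$$F_N=\Gamma+\tfrac12\alpha_t+\tfrac12\partial_t\Im h=\Gamma+\tfrac12\Im(\bar Q_1Q_t)-\tfrac12\alpha_t\Re h.$$
Set $Z=v+\epsilon^2\bar vQ^2$, so that $v_x+\epsilon^2(Q_x+\bar q_xQ^2)=Z_x+\epsilon^2(Q\eta_x-\eta Q_x-2\bar vQQ_x)$. When we insert \eqref{Qt} and \eqref{polart}, the terms containing $|q|^2-1$ cancel, and
\begin{align*}
F_N=G_N&+\partial_x\Big(\tfrac N2\Re(\bar Q_1Z)-\omega\sigma-(R-\nu)\Re h\Big)-\tfrac N2\Re(Z\,\partial_x\bar Q_1)+(R-\nu)\Re h_x\\
&+\big(\tfrac\epsilon2\eta_x+2J^2\big)\Re h-\tfrac\epsilon2\Re\big(\bar Q_1(\eta+2\bar vQ)Q_x\big).
\end{align*}
Here $|Z|\le2|v|$, and
$$\tfrac N2\Re(\bar Q_1Z)-\omega\sigma=\tfrac N2\Re\big(\epsilon^2\bar vQh-\bar Q_1v\bar h\big)=O(X_N|h|).$$
By \eqref{X} and \eqref{h}, every term after $G_N$ is $O(\boR_N)$ or $\partial_xO(\boR_N)$.
\end{proof}

Let $0\le T\le L$ and $1\le\ell\le L$, and let $b$ be a function of time with $b(0)=0$ and $|b'|\le3$. We denote
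$$\langle f\rangle_{b,\ell}=\int_0^T\int_\R\frac1\ell\sech^2\Big(\frac{x-b(t)}\ell\Big)f(x,t)\,dx\,dt.$$

\begin{prop}\label{smoothing}
There exists an absolute constant $N_0\ge4$ such that
\begin{gather}
\langle X_N^2\rangle_{b,\ell}\lesssim\langle X_1^2\rangle_{b,\ell}+N^{\beta-1}\boM(0),\quad\forall N\ge N_0,\label{ls}\\
\langle X_1^3\rangle_{b,\ell}\lesssim\langle X_1^2\rangle_{b,\ell}+\boM(0).\label{cube}
\end{gather}
\end{prop}

\begin{proof}
With $M$ running over the powers of $4$, consider
$$\mathcal I(t)=\sum_{1\le M<N}\int_\R\phi_M\,(p_{4M}-p_M)\,dx,\qquad\phi_M=\tanh\frac{x-b}\ell-\tanh\frac{x-b}{ML}.$$
Since $|b|\le3L$, we have $|\phi_M|+|\partial_x\phi_M|\lesssim e^{-2|x-b|/(ML)}\lesssim M^\beta\chi_M$. Moreover, $\int\chi_MS_M\lesssim\boM(0)$ by Proposition \ref{cone}. Lemma \ref{moment} thus gives $|\mathcal I|\lesssim N^{\beta-1}\boM(0)$.

In $\mathcal I'$, the contributions of the first term in $\phi_M$ telescope. The contribution of the second one is $O\big((ML)^{-1}\int M^\beta\chi_MS_M\big)$. Hence
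$$\mathcal I'=\int_\R\frac1\ell\sech^2\Big(\frac{x-b}\ell\Big)(F_N-b'p_N)\,dx+O\Big(\frac{N^{\beta-1}}L\boM(0)\Big).$$
By Lemma \ref{moment} and an integration by parts, we obtain $\langle X_N^2\rangle_{b,\ell}\lesssim\langle\boR_N\rangle_{b,\ell}+N^{\beta-1}\boM(0)$. This gives \eqref{ls} for $N$ large.

Next, for $0<r<1$, we have the pointwise bound
\begin{equation}\label{ampl}
X_1^{2+2r}\lesssim X_1^2+\sum_{N\ge N_0}N^{2r-2}X_N^2.
\end{equation}
This is clear where $|q|\le8N_0$. Elsewhere, choose $N$ with $|q|/8<N\le|q|/2$, so that $|v_N|\ge|q|/2$. Since $\beta<2$, estimate \eqref{cube} follows from \eqref{ls} and \eqref{ampl} with $r=\frac12$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect:4}

We fix $\beta$ such that $2-s<\beta<3-2s$, so that $1<\beta<2$. The constants depend on $c$ and $s$, and also on $A$ in Step \ref{s7}. The number $\delta_0$ is small in terms of $c$ and $s$.

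\begin{step}\label{s1}
Reduction to regular solutions.
\end{step}

For $n\in\Z$, choose $x_n$ such that $|x_n-n|\le\frac14$ and $\dd(x_n)^2\le2\int_{n-1/4}^{n+1/4}\dd^2$, and a phase $\varphi_n$ which achieves $\dd(x_n)$. Two consecutive intervals $(x_n-1,x_n+1)$ overlap on a length at least $\frac12$, so we may assume that $|\varphi_{n+1}-\varphi_n|\lesssim\dd(x_n)+\dd(x_{n+1})$. Let $\varphi$ be the piecewise affine function with $\varphi(x_n)=\varphi_n$, and write
$$\Psi_0=e^{i\varphi}(\vv_c+\psi),\qquad f=|\varphi'|+|\psi|+|\psi'|.$$
Then, for any $T\ge0$,
\begin{equation}\label{data}
\|\varphi'\|_{L^\infty}+\|\psi\|_{L^\infty}+\sup_x\|f\|_{L^2(x-1,x+1)}\lesssim\delta_0,\qquad\int_\R\Big(1+\frac{|x|}{1+T}\Big)^{s-2}f^2\lesssim\boE(T).
\end{equation}
We will only use \eqref{data}, which is preserved when $\varphi'$ and $\psi$ are truncated and mollified. The corresponding solutions converge to $\Psi$ in $\boC^0([0,T],L^3_\loc)$ by the proof of Theorem \ref{cauchy}. The functions $a$ and $\theta$ constructed below do not depend on $T$ or $A$, and satisfy $|a'|\le3$ and $|\theta'|\le1$. By the Ascoli theorem and lower semicontinuity, it is therefore enough to prove \eqref{estimate} when $\varphi'$ and $\psi$ belong to $\boC_c^\infty(\R)$. The solution $\Psi$ is then regular.

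\begin{step}\label{s2}
There exist $\lambda=-c_*$, with $|c_*-c|^2\lesssim\boE(0)$, and $\varsigma>0$, depending only on $c$, such that at any time $\lambda$ is a simple eigenvalue of $\boL(\Psi(t))$, at distance at least $\varsigma$ from the rest of the spectrum.
\end{step}

The essential spectrum of $\boL(\vv_c)$ is $\R\setminus(-1,1)$. The number $-c$ is a simple eigenvalue, with $w=i\sech(\sqrt{1-c^2}\,x)$. After conjugation by ${\rm diag}(e^{i\varphi/2},e^{-i\varphi/2})$, the operator $\boL(\Psi_0)$ differs from $\boL(\vv_c)$ by a multiplication operator bounded pointwise by $|\varphi'|+|\psi|$. At time $0$, the statement follows from \eqref{data}, using the above eigenfunction as a trial function. The essential spectrum is independent of time since $\Psi(t)-\Psi_0\in H^1$. So are the eigenvalues, since $\boB$ is bounded on strips.

By simplicity, the eigenfunction may be chosen of the form $(w,\bar w)$. We let it evolve by \eqref{lax}, and normalize it by $\int|w|^2=1$, which is preserved by \eqref{polart}. We use the notation \eqref{coord}, and we apply Section \ref{sect:3} to the solution $q$ of Lemma \ref{darboux} and to $w/(1-H)$. By \eqref{Rm},
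\begin{equation}\label{X1}
X_1^2=\big(g+\tfrac12g_y\big)^2+J^2\le2D,\qquad{\rm where}\quad D=g^2+g_y^2+J^2.
\end{equation}
Given an even bump function $\zeta\ge0$ of integral one, supported in $[-1,1]$, we define
$$z(t)=\int_\R\zeta(y)\,x(y,t)\,dy,\qquad\Theta(t)=\int_\R\zeta(y)\,\alpha(y,t)\,dy-\pi.$$
Finally, we fix $T\ge0$ and set $L=L_0(1+T)$, where $L_0\ge4$ is a large constant chosen in Steps \ref{s4} and \ref{s5}.

\begin{step}\label{s3}
We have $z(0)^2\lesssim\boE(0)$, and $\boM(t)\lesssim\boE(T)$ for $0\le t\le T$.
\end{step}

We work at time $0$. The map $\vv_c$ is equal to $\vv_{c_*}$ up to a phase which is constant on each side of $[-1,1]$, and an error $O(|c-c_*|e^{-\nu|x|})$. We may thus assume that $\Psi_0=e^{i\varphi}(\vv_{c_*}+\psi)$, without losing \eqref{data}. The function $f^*=f+e^{-\nu|\cdot|/2}*f$ satisfies the same weighted bound as $f$.

Write $\alpha=\varphi+\pi+\vartheta$. Equation \eqref{polar} for $\Psi_0$ reads
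\begin{equation}\label{init}
R_\Psi+i(J-c_*)=-(\vv_{c_*}+\psi)e^{-i\vartheta},
\end{equation}
so that
$$\vartheta'=2\nu\tanh(\nu x)\sin\vartheta+2c_*(1-\cos\vartheta)+O(|\varphi'|+|\psi|).$$
Solve this equation on $[0,n]$ with the value $0$ at $x=n$, and let $n\to+\infty$. By a continuity argument, we obtain a solution on $[0,+\infty)$ which is $O(\delta_0)$ and is bounded by $C\int_x^{+\infty}e^{-\nu(x'-x)}(|\varphi'|+|\psi|)\,dx'$. By \eqref{init}, the associated solution to $u_x=\boA u$ decays at $+\infty$. It is therefore proportional to the eigenfunction, their Wronskian being zero. The same argument applies on $(-\infty,0]$. Modulo $2\pi$, we conclude that $|\vartheta|\lesssim\delta_0$ and $|\vartheta|+|\vartheta'|\lesssim f^*$. Hence $R_1=R_\Psi+\nu\tanh(\nu x)$ satisfies
$$|R_1|+|J|\lesssim\delta_0,\qquad|R_1|+|R_1'|+|J|+|J'|\lesssim f^*.$$

Next, set $m_0=\nu(1+\tanh(\nu x))$ and $m_1=m-m_0$. Since $1/m=\int_x^{+\infty}\exp\big(2\int_x^{x'}R_\Psi\big)dx'$, we have $m_1=O(\delta_0)$ for $x\ge0$. Moreover, by \eqref{Rm},
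$$m_1'=(2\nu+2R_1+m_1)m_1+2m_0R_1.$$
Integrating from $+\infty$, we get $|m_1|\lesssim\delta_0$ and $|m_1|+|m_1'|\lesssim f^*$ on $\R$. Since $R-\nu=R_1+m_1$, it follows from \eqref{polar} that $e(q)+X_1^2\lesssim(f^*)^2$. The bound on $\boM$ is now given by Proposition \ref{cone} with $\beta'=2-s$.

Finally, $|w|^2$ is proportional to $\sech^2(\nu x)\exp(2\int_0^xR_1)$. Hence it differs from $\frac\nu2\sech^2(\nu x)$ in $L^1$ by $O\big(\int e^{-\nu|x|}|R_1|\big)=O(\boE(0)^{1/2})$. So $|x(y,0)-y/\nu|\lesssim\boE(0)^{1/2}$ for $|y|\le1$, which bounds $z(0)$.

\begin{step}\label{s4}
At any time, each cell $\boC=\{y_0\le y\le y_0+1\}$ has length $O(1)$ in the variable $x$, and
\begin{equation}\label{cell}
\int_\boC\big(|g|+|J|\big)\frac{|g|}\gamma\,dx\lesssim\int_\boC D\,dx.
\end{equation}
Moreover, for $0\le t\le T$,
\begin{equation}\label{DM}
\int_\R\chi_1D\,dx\lesssim\boE(T).
\end{equation}
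\end{step}

Let $\phi$ be a real, bounded, Lipschitz function. Applying the spectral gap of Step \ref{s2} to $\phi\,(w,\bar w)$, we see that $\int\phi_x^2|w|^2dx$ is at least $\varsigma^2$ times the variance of $\phi$ for the probability measure $|w|^2dx=\frac12\sech^2y\,dy$. Set $\tau=1/\gamma$ and $k=\int_\boC\tau^2dy$, and choose $\phi_y=\tau^2{\bf 1}_\boC$. The integral is $O(k\sech^2y_0)$, and the variance is at least a multiple of $k^2\sech^2y_0$. Hence
$$\int_\boC\tau\,dx=\int_\boC\tau^2\,dy\lesssim1.$$
In particular, the length $\int_\boC\tau\,dy$ of the cell and $\min_\boC\tau$ are $O(1)$.

Let $\mathcal K=\int_\boC D\,dx$. Since $(\tau^{1/2})_x=-\frac12\tau^{1/2}g_y$, we have $\max_\boC\tau\lesssim1+\mathcal K$. This proves \eqref{cell} if $\mathcal K\le1$. If $\mathcal K\ge1$, we use $|g|\tau\le1+\tau$ and $\int_\boC(1+\tau)^2dx\lesssim\mathcal K$, and \eqref{cell} follows from the Cauchy-Schwarz inequality. Notice also that $D$, and therefore $\tau$, is bounded on strips by Lemma \ref{darboux}. This justifies the integrations by parts below.

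For \eqref{DM}, we write \eqref{X1} as
$$X_1^2=g^2+\tfrac14g_y^2+J^2+\partial_xG,\qquad0\le G=g-\nu\log(\gamma/\nu)\le g^2/\gamma.$$
Since $|\chi_1'|\le\chi_1/L$, summing \eqref{cell} over the cells gives $\int\chi_1X_1^2\,dx\ge(\frac14-\frac CL)\int\chi_1D\,dx$. We take $L_0$ large enough and use Step \ref{s3}.

\begin{step}\label{s5}
Set $\Lambda(t)=\int_\R e^{-|y|}D\,dy$. Then $|z|\le L$ on $[0,T]$, and
\begin{equation}\label{Lambda}
\int_0^T\Lambda(t)\,dt\lesssim\boE(T).
\end{equation}
\end{step}

Let $[0,T_*]\subset[0,T]$ be the largest interval on which $|z|\le L$. By Step \ref{s4}, $|x-z|\le K_1(1+|y|)$ for some constant $K_1$. We require $L_0\ge2K_1$ and set $L'=L/K_1\ge2$, so that $e^{-2|y|/L'}\lesssim e^{-2|x|/L}$ on $[0,T_*]$. Consider
$$\mathcal V(t)=\int_\R\Big(\tanh\frac y2-\tanh\frac y{L'}\Big)P\,dy.$$
We have $|P|\,dy\lesssim(|g|+|J|)|g|\gamma^{-1}dx$, so that $|\mathcal V|\lesssim\boE(T)$ by \eqref{cell} and \eqref{DM}. Since $|\tanh'''|\le4\tanh'$, Proposition \ref{virial} yields
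$$\mathcal V'\ge\frac38\Lambda-\frac CL\int_\R\varpi D\,dy,\qquad\varpi=\sech^2\frac y{L'}.$$

We have to bound the last term in the variable $x$. Since $|\varpi_y|\le\varpi$, identity \eqref{X1} and an integration by parts give
$$\frac14\int\varpi D\,dy\le\int\varpi X_1^2\,dy=\int\varpi X_1^2(\nu+g)\,dx.$$
Where $g\ge0$, we use $gX_1^2\le\frac18g^3+CX_1^3$ and $g^3dx\le g^2dy$. It follows that
$$\int\varpi D\,dy\lesssim\int\sech^2\Big(\frac xL\Big)(X_1^2+X_1^3)\,dx.$$
By Step \ref{s3}, $\langle X_1^2\rangle_{0,L}\lesssim\boE(T)$. By \eqref{cube}, the same is true of $\langle X_1^3\rangle_{0,L}$. Integrating $\mathcal V'$, we obtain \eqref{Lambda} on $[0,T_*]$.

On the other hand, \eqref{lagr} and one integration by parts give
\begin{equation}\label{speeds}
|z'-2c_*|\lesssim\Lambda^{1/2},\qquad|\Theta'|\lesssim\Lambda^{1/2}+\Lambda.
\end{equation}
Since $\boE(T)\lesssim\delta_0^2L$, we deduce that $|z(T_*)|\le1+2T+C\delta_0L<L$ for $\delta_0$ small. Hence $T_*=T$.

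\begin{step}\label{s6}
Choice of the modulation parameters.
\end{step}

The functions $z$ and $\Theta$ may vary quickly while a large wave crosses the soliton. We follow them at bounded speed, by setting
$$a'=2c_*+\tanh(z-a),\quad a(0)=0,\qquad\theta'=\tanh(\Theta-\theta),\quad\theta(0)=\Theta(0).$$
If $k$ denotes $z-a$ or $\Theta-\theta$, then $(\log\cosh k)'\le-\frac12\tanh^2k+C\Lambda$ by \eqref{speeds}. We also have $\tanh^2k\le2\log\cosh k$. By Steps \ref{s3} and \ref{s5}, the quantity
$$\Delta=\tanh^2(z-a)+\tanh^2(\Theta-\theta)=|a'-2c_*|^2+\theta'^2$$
therefore satisfies
\begin{equation}\label{Delta}
\Delta(T)+\int_0^T\Delta(t)\,dt\lesssim\boE(T).
\end{equation}

\begin{step}\label{s7}
Estimate of the remainder.
\end{step}

By Step \ref{s4}, we may fix $A_1\ge A+1$ so that the interval $I=[z-A_1,z+A_1]$ contains the set $\{|y|\le1\}$ at all times. We set $\Lambda_I=\int_ID\,dx$ and, for $0<r<1$,
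$$\boS_r(t)=\int_\R\sech^2(x-a)\Big(X_1^2+\sum_{N\ge N_0}N^{2r-2}X_N^2\Big)dx.$$

\begin{claim}\label{c1}
At any time, $\|\rr\|^2_{H^r(-A,A)}\lesssim\boS_r+\Delta+\min(1,\Lambda_I)$.
\end{claim}

\begin{claim}\label{c2}
At any time, $\int_\R\sech^2(x-a)\min(1,X_1^2)\,dx+\min(1,\Lambda_I)\lesssim\Lambda+\Delta$.
\end{claim}

Let us first conclude. Take $r=s-\frac12$ in Claim \ref{c1}. Then $2r-2<-\beta$, and $\sech^2(x-a)\lesssim N^\beta\chi_N$ because $|a|\le L$. Hence $\boS_r(T)\lesssim\boM(T)\lesssim\boE(T)$. Since $|z|\le L$, we also have $\Lambda_I(T)\lesssim\boE(T)$ by \eqref{DM}. With \eqref{Delta}, this proves the bound on $\rr(T)$ in \eqref{estimate}.

Next, $X_1^2\le M^2\min(1,X_1^2)+X_1^3/M$ for any $M\ge1$. By Claim \ref{c2}, \eqref{Lambda}, \eqref{Delta} and \eqref{cube},
$$\langle X_1^2\rangle_{a,1}\lesssim M^2\boE(T)+\frac1M\langle X_1^2\rangle_{a,1}.$$
Choosing $M$ large gives $\langle X_1^2\rangle_{a,1}\lesssim\boE(T)$. By \eqref{ls},
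$$\int_0^T\boS_s\,dt\lesssim\Big(1+\sum_NN^{2s-3+\beta}\Big)\boE(T)\lesssim\boE(T).$$
We now integrate Claim \ref{c1} with $r=s$, and use Claim \ref{c2}, \eqref{Lambda} and \eqref{Delta}. Together with Step \ref{s2}, this completes the proof of \eqref{estimate}. \qed

\begin{proof}[Proof of Claim \ref{c1}]
By \eqref{defq},
$$\Psi=v_1+e^{i\alpha}\big(\nu-ic_*-\gamma(1+\tanh y)\big)=v_1+Q_1-me^{i\alpha}.$$
On $I_a=(a-A,a+A)$, inequality \eqref{interp} with $f_N=Q_N-Q_1$ and \eqref{X} give $\|v_1\|^2_{H^r(I_a)}\lesssim\boS_r$.

Assume first that $\Lambda_I+\Delta$ is small, so that $I_a\subset I$. Since $g_y=(\log\gamma)_x$, we have $\|g\|^2_{H^1(I)}\lesssim\Lambda_I$. Since $y_x=\nu+g$ and $\alpha_x=2J$, the definitions of $z$ and $\Theta$ give
$$\|y-\nu(x-z)\|^2_{H^1(I)}+\|\alpha-\pi-\Theta\|^2_{H^1(I)}\lesssim\Lambda_I.$$
Hence $\|\Psi-v_1-e^{i\theta}\vv_{c_*}(\cdot-a)\|^2_{H^1(I_a)}\lesssim\Lambda_I+\Delta$, and the claim follows.

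Otherwise, it suffices to bound the squared norms of $Q_1$ and $me^{i\alpha}$ in $H^r(I_a)$ by $C(1+\boS_r)$. This is clear for $Q_1$. For $me^{i\alpha}$, we use \eqref{interp} with $f_N=\min(m,N)e^{i\alpha}$. By \eqref{Rm}, $|f_N'|\lesssim\min(m,N)(1+X_1+m)$, so that
$$\|me^{i\alpha}\|^2_{H^r(I_a)}\lesssim\int_{I_a}(1+X_1+m)^{2+2r}dx.$$
Multiplying $m_x=2Rm-m^2$ by $m^{2r}\sech^2(x-a)$, integrating, and using Young's inequality, we get
$$\int_\R\sech^2(x-a)\,m^{2+2r}dx\lesssim\int_\R\sech^2(x-a)(1+X_1)^{2+2r}dx.$$
The right-hand side is $O(1+\boS_r)$ by \eqref{ampl}.
\end{proof}

\begin{proof}[Proof of Claim \ref{c2}]
We may assume that $\Lambda+\Delta$ is small, so that $|a-z|\le1$. By the Sobolev inequality in the variable $y$, we have $g^2\lesssim\Lambda e^{|y|}$. Hence $\frac\nu2\le\gamma\le\frac{3\nu}2$ for $|y|\le Y=\log(1/\Lambda)-C$. In this region, $dx$ and $dy$ are comparable and $|y|\le\frac32|x-a|+C$. It contains $I$ when $\Lambda$ is small, so that $\Lambda_I\lesssim\Lambda$, and by \eqref{X1} it contributes $O(\Lambda)$ to the integral. Outside this region, $|x-a|\ge\frac23Y-C$, and the contribution is $O(e^{-4Y/3})=O(\Lambda)$.
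\end{proof}

\section{Proofs of Corollary \ref{coro} and Theorem \ref{instable}}\label{sect:5}

\begin{proof}[Proof of Corollary \ref{coro}]
Since $2-s>1$, H\"older's inequality gives $\boE(T)\lesssim\|\dd\|^2_{L^p}(1+T)^{1-2/p}$. If $\dd$ tends to $0$ at infinity, then $\boE(T)=o(T)$ by dominated convergence. Statements (i), (ii) and (iii) follow from \eqref{estimate}, the embedding of $H^s$ into $L^\infty$, and the Cauchy-Schwarz inequality in time.

For the last assertion, let $c=0$ and $\delta=d_A(\Psi_0,\vv_0)$. Then $|\Psi_0-\vv_0|\lesssim\delta(1+|x|^{1/2})$, so that $\dd\lesssim\delta$ on $[-2,2]$. For $|x|\ge2$, we choose the phase in $\dd(x)$ so that the arguments agree at the point $x$. This gives
$$\dd(x)\lesssim\big||\Psi_0(x)|-|\vv_0(x)|\big|+\|\Psi_0'-\vv_0'\|_{L^2(x-1,x+1)}+\delta e^{-|x|}.$$
Hence $\|\dd\|_{L^2}+\|\dd\|_{L^\infty}\lesssim\delta$.

Consider now solutions $\Psi_n$ with $d_A(\Psi_n(\cdot,0),\vv_0)\to0$, and arbitrary times $t_n$. By (iii), suitable translates and rotations $u_n$ of $\Psi_n(\cdot,t_n)$ converge to $\vv_0$ in $L^2_\loc$. By conservation of the energy, $\int e(u_n)\to\int e(\vv_0)$. The pair $(u_n',1-|u_n|^2)$ thus converges weakly in $L^2(\R)$ to $(\vv_0',1-\vv_0^2)$, and its norm converges. The convergence is therefore strong, and $d_A(u_n,\vv_0)\to0$.
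\end{proof}

\begin{proof}[Proof of Theorem \ref{instable}]
We use the following special case of the results of Holmer and Zhang \cite[Sections 1.1 and 1.3]{HZ}, which corresponds to $\beta_0=0$ and $g_{+,0}=g_{-,0}=k$ in their notation. Let $k$ be a sufficiently small non-zero multiple of $e^{-x^2}$. There is a real function $u_0$, with $u_0-\vv_0\in H^l(\R)$ for all $l$ and
$$u_0'+u_0^2=1+k'+k^2,$$
such that the solution $u$ to \eqref{GP} with datum $u_0$ satisfies
$$\sup_{x\in\R}\big|u(x,t)-e^{i\Gamma(x/t)}\vv_0(x-b)\big|\to0,\quad{\rm as}\ t\to+\infty.$$
Here $b\in\R$, and $\Gamma$ is a continuous real function with finite limits at $\pm\infty$.

Set $t_n=n$ and $\Psi_n(x,t)=\overline{u(x+b,n-t)}$. The norm $\|u_{xx}(t)\|_{L^2}$ is bounded in time by the conserved energies of \cite{KL1}, and $\Gamma$ is uniformly continuous. By interpolation on unit intervals, $\|\dd_n\|_{L^\infty}\to0$. Moreover, $\dd_n(x)^2\lesssim\int_{x-1}^{x+1}e(\Psi_n(\cdot,0))+e^{-2|x|}$, so that $\dd_n$ is bounded in $L^2$. Hence $\dd_n\to0$ in $L^p$ for every $p>2$.

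On the other hand, $\Psi_n(\cdot,t_n)=u_0(\cdot+b)$ for all $n$. Assume that the infimum in Theorem \ref{instable} is zero. Since $u_0$ tends to $\pm1$ at $\pm\infty$, the infimum is achieved, and $u_0$ coincides with a soliton on an interval. By analyticity, it does so on $\R$. Being real with these limits, $u_0$ is a translate of $\vv_0$. Then $k'+k^2=0$, which is a contradiction.
\end{proof}

\end{document}
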